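# A short proof of Noumi's theorem on quantum zonal spherical functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noumi proved that the zonal spherical functions on the quantum analogues of $GL(n)/SO(n)$ and $GL(2n)/Sp(2n)$ are Macdonald polynomials. We give a short proof that treats both cases together. The summands of the Casimir element define a multiplicative map from a commutative algebra of biinvariant functions to triangular matrices. The radial part of the Casimir element is therefore determined by one quadratic function. The existence, symmetry and identification of all the other spherical functions follow.

## 1. Introduction

### Previous proofs

Koornwinder [K] treated $SU_q(2)$. Ueno and Takebayashi [UT] treated $GL(3)/SO(3)$ and conjectured the result for $GL(n)/SO(n)$. Noumi [N, Theorem 5.1] proved it for both families and all $n$. I know of two routes to his theorem.

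Noumi's own proof has three stages.

1. He constructs the fundamental spherical vectors, using the reflection equation, $R$-matrix intertwiners and the quantum exterior algebra [N, §§2–3].
2. He computes their matrix coefficients as sums of quantum minors and deduces a Chevalley restriction theorem [N, §4].
3. He finds the radial part of a Casimir element. For this he reduces products of $L$-operators modulo a sum of one-sided ideals, solves the resulting recurrence by an explicit diagonalization, and takes a Fourier transform [N, §5].

The two families need separate calculations at each stage. See [NS] for other classical types, and [JR] for further work on the symplectic case.

Letzter [L1, L2] proved a theorem for all quantum symmetric pairs with reduced restricted root system. Her proof uses quantum Iwasawa decompositions, Weyl group invariance of radial parts, graded Verma modules and a reduction to rank one. Schlösser [S] recently reworked this method and extended it to the non-standard and non-reduced cases other than FII, for which see [H]. This route is much more general and also much longer. For the two original families, Noumi's proof is the simplest I know of.

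### What is new

The theorem is Noumi's. The new contribution is a proof resting on two observations.

* **One function determines the radial part.** The summands of the Casimir element define a multiplicative matrix-valued map $Z$ (Lemma 2). Biinvariant functions commute, so their images commute with $Z(\psi)$, where $\psi$ is the quadratic spherical function. This determines the radial part (Proposition 4). It replaces the reduction modulo ideals and the Fourier transform, and no eigenvector has to be computed.
* **The radial part produces the other spherical functions.** An algebra that contains $x_1+\dots+x_n$ and is stable under Macdonald's operator contains every symmetric polynomial (Lemma 5). This replaces the constructions in stages 1 and 2, whose conclusions become consequences of the proof.

The only spherical vector we construct lies in the tensor square of the vector representation. No result about quantum symmetric spaces is assumed.

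I keep from [N] the choice of Casimir element, the quadratic vector, and the highest weight argument of Lemma 1, which is reproved here. A commutation relation with a triangular matrix also appears in [N, (5.60), (5.74)]. There it is derived from the exchange relations of the $L$-operators.

## 2. Setting and statement

As in [N], the ground field is either $\mathbb K=\mathbb Q(q)$, or $\mathbb K=\mathbb C$ with $q$ real and $|q|\ne0,1$. Put $\kappa=q-q^{-1}$.

### Standard facts about quantum $GL(N)$

Let $U=U_q(\mathfrak{gl}_N)$, with generators $e_i,f_i,q^h$, weight lattice $\mathbb Z^N=\bigoplus\mathbb Z\epsilon_i$, simple roots $\alpha_i=\epsilon_i-\epsilon_{i+1}$, and
$$\Delta e_i=e_i\otimes1+q^{\alpha_i}\otimes e_i,\qquad \Delta f_i=f_i\otimes q^{-\alpha_i}+1\otimes f_i .$$
Write $\nu\le\lambda$ if $\lambda-\nu$ is a sum of simple roots, and write $v_\nu$ for the weight $\nu$ component of a vector $v$. We use the following standard facts [J, RTF, NYM], in the conventions of [N, §1].

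**Highest weights.** For dominant $\lambda$, the simple module $V(\lambda)$ has weights $\le\lambda$. Its $\lambda$-weight space is a line and is the common kernel of the $e_i$. The other weight spaces add up to $\sum_if_iV(\lambda)$.

**Peter–Weyl.** The algebra $\mathcal A=A_q(GL(N))$ is spanned by the matrix coefficients $c_{\xi,v}:u\mapsto\xi(uv)$ of finite-dimensional weight modules. They satisfy
$$u.c_{\xi,v}=c_{\xi,uv},\qquad c_{\xi,v}.u=c_{\xi u,v},\qquad c_{\xi,v}\,c_{\xi',v'}=c_{\xi\otimes\xi',\,v\otimes v'} .$$
We have $\mathcal A=\bigoplus_\lambda W(\lambda)$, where $W(\lambda)\cong V(\lambda)^*\otimes V(\lambda)$. Restriction to the diagonal torus is the algebra homomorphism
$$\mathcal A\to\mathbb K[z_1^{\pm1},\dots,z_N^{\pm1}],\qquad c_{\xi,v}\mapsto\overline{c_{\xi,v}}=\sum_\nu\xi(v_\nu)z^\nu .$$

**$L$-operators.** Put $F_{ij}=L^+_{ij}$ and $E_{ij}=S(L^-_{ji})$. The matrices $E$ and $F$ are upper triangular. The element $E_{ij}$ has weight $\epsilon_i-\epsilon_j$, and $F_{ij}$ has the opposite weight. Moreover
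$$E_{ii}=F_{ii}=q^{\epsilon_i},\qquad E_{i,i+1}=\kappa q^{\epsilon_{i+1}}e_i,\qquad F_{i,i+1}=\kappa q^{\epsilon_i}f_i,$$
$$\Delta E_{ij}=\sum_kE_{ik}\otimes E_{kj},\qquad \Delta F_{ij}=\sum_kF_{ik}\otimes F_{kj}. \tag{1}$$
On the vector representation $V$, with basis $|1\rangle,\dots,|N\rangle$, we have for $i<j$
$$E_{ij}|k\rangle=\kappa\delta_{jk}|i\rangle,\qquad F_{ij}|k\rangle=\kappa\delta_{ik}|j\rangle. \tag{2}$$

**The Casimir element.** The element $C=\sum_{i,j}q^{2(N-i)}F_{ij}E_{ij}$ is central. It acts on $V(\lambda)$ by $\chi_\lambda=\sum_iq^{2(\lambda_i+N-i)}$.

These eigenvalues satisfy
$$\chi_\nu\neq\chi_\lambda\quad\text{for dominant weights }\nu<\lambda. \tag{3}$$
Indeed, for real $q$ the function $h(s)=(q^2)^s$ is strictly convex, so
$$\chi_\lambda-\chi_\nu>\sum_ih'(\nu_i+N-i)(\lambda_i-\nu_i)\ge0 .$$
The last inequality holds because $h'(\nu_i+N-i)$ decreases with $i$ and $\lambda-\nu$ is a sum of simple roots. The case of indeterminate $q$ follows by specialization.

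### The two families

Divide $\{1,\dots,N\}$ into $n$ blocks, and fix notation as follows.

| | Case SO | Case Sp |
|---|---|---|
| $N$ | $n$ | $2n$ |
| block $r$ | $\{r\}$ | $\{2r-1,2r\}$ |
| $x_r$ | $z_r^2$ | $z_{2r-1}z_{2r}$ |
| $\hat\mu$, for $\mu\in\mathbb Z^n$ | $(2\mu_1,\dots,2\mu_n)$ | $(\mu_1,\mu_1,\dots,\mu_n,\mu_n)$ |
| $(p,t)$ | $(q^4,q^2)$ | $(q^2,q^4)$ |
| $b$ | $1$ | $1+q^2$ |

Thus $x^\mu=z^{\hat\mu}$. Let $[j]$ be the number of the block containing $j$, and write that block as $\{j,j'\}$, with $j'=j$ in Case SO. Put $\sigma_j=-q$ for even $j$ in Case Sp, and $\sigma_j=1$ otherwise. Then $\sigma_j\sigma_{j'}$ does not depend on $j$.

Fix any $a\in(\mathbb K^\times)^n$. Noumi's matrix $J$ has entries $J_{jj'}=a_{[j]}\sigma_j$ and zeros elsewhere. His coideal $\mathfrak k$ is the span of the entries of $F-JEJ^{-1}$. Equivalently, it is spanned by the entries of $FJ-JE$, which are
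$$m_{ij}(a)=a_{[j]}\sigma_jF_{ij}-a_{[i]}\sigma_iE_{i'j'}. \tag{4}$$
These vanish if $[i]>[j]$. If $[i]=[j]=r$, they vanish in Case SO, and in Case Sp they are nonzero multiples of
$$E_{2r-1,2r},\qquad F_{2r-1,2r},\qquad q^{\epsilon_{2r-1}}-q^{\epsilon_{2r}}. \tag{5}$$
Call a vector or covector *spherical* if $\mathfrak k$ annihilates it. Put
$$\mathcal H=\{\varphi\in\mathcal A:\ \mathfrak k.\varphi=\varphi.\mathfrak k=0\},\qquad \mathcal H(\lambda)=\mathcal H\cap W(\lambda).$$
The nonzero elements of $\mathcal H(\lambda)$ are the *zonal spherical functions* of $V(\lambda)$.

### Macdonald polynomials

Let $T_r$ be the substitution $x_r\mapsto px_r$, and put
$$D=\sum_{r=1}^nA_rT_r,\qquad A_r=\prod_{s\ne r}\frac{tx_r-x_s}{x_r-x_s}.$$
The operator $D$ is triangular on the monomial symmetric polynomials, with diagonal entries $\sum_rt^{n-r}p^{\mu_r}=b^{-1}\chi_{\hat\mu}$. For a partition $\mu$ with at most $n$ parts, the Macdonald polynomial $P_\mu=P_\mu(x;p,t)$ is the symmetric polynomial satisfying
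$$P_\mu\in x^\mu+\sum_{\gamma<\mu}\mathbb Kx^\gamma,\qquad bDP_\mu=\chi_{\hat\mu}P_\mu. \tag{6}$$
See [M, VI, §§3–4]. Since $\gamma<\mu$ implies $\hat\gamma<\hat\mu$, (3) shows that $P_\mu$ is well defined at our parameters.

Comparing residues and values at $\zeta=\infty$ gives the partial fraction expansion
$$G(\zeta):=\prod_{r=1}^n\frac{t-\zeta x_r}{1-\zeta x_r}=1+(t-1)\sum_{r=1}^n\frac{A_r}{1-\zeta x_r}. \tag{7}$$

### The theorem

**Theorem (Noumi).** *In both cases, and for every $a\in(\mathbb K^\times)^n$, the following hold.*

*(a) Let $\lambda=\hat\mu+(\ell,\dots,\ell)$, where $\mu$ is a partition with at most $n$ parts and $\ell\in\mathbb Z$. Then $\mathcal H(\lambda)$ is one-dimensional, spanned by a function $\varphi_\lambda$ with*
$$\overline{\varphi_\lambda}=P_\mu(x_1,\dots,x_n;p,t)\,(z_1\cdots z_N)^\ell .$$

*(b) For these $\lambda$, the spherical vectors in $V(\lambda)$ form a line. No other $V(\lambda)$ has a nonzero spherical vector.*

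*(c) Restriction is an isomorphism from $\mathcal H$ onto $\mathbb K[x_1,\dots,x_n]^{S_n}[(z_1\cdots z_N)^{\pm1}]$.*

Part (a) is the main theorem of [N], Theorem 5.1, with the same normalization. Parts (b) and (c) are Theorems 3.1 and 4.7 there.

## 3. Proof

### Step 1. Biinvariant functions commute

**Lemma 1.** *A nonzero spherical vector or covector of $V(\lambda)$ has a nonzero component of weight $\lambda$. We have $\mathcal H=\bigoplus_\lambda\mathcal H(\lambda)$, and each nonzero $\mathcal H(\lambda)$ is spanned by a function $\varphi_\lambda$ with*
$$\overline{\varphi_\lambda}\in z^\lambda+\sum_{\nu<\lambda}\mathbb Kz^\nu. \tag{8}$$
*Restriction is injective on $\mathcal H$, and $\mathcal H$ is a commutative subalgebra of $\mathcal A$.*

*Proof.* Let $v\neq0$ be spherical, and take $\nu$ maximal with $v_\nu\ne0$. By (4), $E_{i,i+1}v$ is a linear combination of the vectors $F_{kl}v$. These have no component of weight $\nu+\alpha_i$. So $e_iv_\nu=0$ for all $i$, and $\nu=\lambda$.

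Let $\xi\ne0$ be a spherical covector, and take $\nu$ maximal with $\xi(V(\lambda)_\nu)\ne0$. By (4), $\xi F_{i,i+1}$ is a linear combination of the $\xi E_{kl}$, so it vanishes on $V(\lambda)_{\nu+\alpha_i}$. Thus $\xi$ vanishes on $\sum_if_iV(\lambda)_{\nu+\alpha_i}$. This space equals $V(\lambda)_\nu$ unless $\nu=\lambda$. Hence $\nu=\lambda$.

The spaces of spherical vectors and covectors therefore have dimension at most one. By Peter–Weyl, $\mathcal H$ is the direct sum of the $\mathcal H(\lambda)$, and $\mathcal H(\lambda)$ is the tensor product of these two spaces. This gives (8), and hence injectivity.

Finally, put $E'=JEJ^{-1}$ and $M=F-E'$. The counit vanishes on $M_{ij}$, and (1) gives
$$\Delta M_{ij}=\sum_k\bigl(F_{ik}\otimes M_{kj}+M_{ik}\otimes E'_{kj}\bigr).$$
So $\mathcal H$ is a unital subalgebra. It is commutative because it embeds in a Laurent polynomial ring. ∎

At this point we do not know which $\mathcal H(\lambda)$ are nonzero, or that the restrictions are symmetric.

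### Step 2. A multiplicative map

The lattice $\Gamma=\{\hat\gamma:\gamma\in\mathbb Z^n\}$ contains no root $\epsilon_k-\epsilon_l$. Let $\mathcal H_0$ consist of those elements of $\mathcal H$ that are sums of coefficients $c_{\xi,v}$ in which $\xi$ and $v$ both have weights in $\Gamma$. This is a unital subalgebra, stable under $C$, and its restrictions lie in $\mathbb K[x^{\pm1}]$.

For $\varphi\in\mathcal H_0$, define an upper triangular $N\times N$ matrix over $\mathbb K[x^{\pm1}]$ by
$$Z(\varphi)_{ij}=\overline{(F_{ij}E_{ij}).\varphi}.$$

**Lemma 2.** *For $\varphi,\eta\in\mathcal H_0$ we have $Z(\varphi\eta)=Z(\varphi)Z(\eta)$. The $r$-th diagonal block of $Z(\varphi)$ is the scalar $T_r\overline\varphi$.*

*Proof.* By (1),
$$Z(\varphi\eta)_{ij}=\sum_{k,l}\overline{(F_{ik}E_{il}).\varphi}\;\;\overline{(F_{kj}E_{lj}).\eta}.$$
The element $F_{ik}E_{il}$ has weight $\epsilon_k-\epsilon_l$. For $k\ne l$ this is not in $\Gamma$, so the first factor vanishes. The terms with $k=l$ give the matrix product.

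Next, $F_{jj}E_{jj}=q^{2\epsilon_j}$ acts on restrictions by $z_j\mapsto q^2z_j$. On $\mathbb K[x^{\pm1}]$ this is $T_{[j]}$. In Case Sp we also have $Z(\varphi)_{2r-1,2r}=0$, since $E_{2r-1,2r}\in\mathfrak k$. ∎

### Step 3. One spherical function

Put $X=x_1+\dots+x_n$. Let $B$ be the upper triangular $N\times N$ matrix whose $r$-th diagonal block is the scalar $x_r$, and with
$$B_{ij}=(1-q^{-2})\,\sigma_j^{-2}\,x_{[j]}\qquad\text{for }[i]<[j].$$

**Lemma 3.** *There is $\psi\in\mathcal H_0$ with $\overline\psi=X$ and $Z(\psi)=X\cdot I+(p-1)B$.*

*Proof.* Write $|k,l\rangle=|k\rangle\otimes|l\rangle$. For $i<j$, equations (1) and (2) give
$$\begin{aligned}
\kappa^{-1}E_{ij}|k,l\rangle&=\delta_{jl}q^{\delta_{ik}}|k,i\rangle+\delta_{jk}q^{\delta_{jl}}|i,l\rangle+\kappa\,\delta_{jl}\mathbf 1_{i<k<j}\,|i,k\rangle,\\
\kappa^{-1}F_{ij}|k,l\rangle&=\delta_{il}q^{\delta_{ik}}|k,j\rangle+\delta_{ik}q^{\delta_{jl}}|j,l\rangle+\kappa\,\delta_{ik}\mathbf 1_{i<l<j}\,|l,j\rangle.
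\end{aligned} \tag{9}$$
Define
$$w_r=\sum_{[j]=r}\sigma_j|j,j'\rangle,\qquad w(a)=\sum_ra_rw_r .$$
For $k<l$, put $\omega_{kl}=q|k,l\rangle+|l,k\rangle$ in Case SO, and $\omega_{kl}=|k,l\rangle-q|l,k\rangle$ in Case Sp. Substituting in (9) and using $\kappa-q=-q^{-1}$, we get, for $[i]<[j]$,
$$E_{ij}w_r=\delta_{r,[j]}\,\kappa\sigma_j^{-1}\omega_{ij'},\qquad F_{ij}w_r=\delta_{r,[i]}\,\kappa\sigma_{i'}^{-1}\omega_{i'j}. \tag{10}$$
Hence, for $[i]<[j]$,
$$m_{ij}(a)\,w(a)=\kappa\, a_{[i]}a_{[j]}\bigl(\sigma_j\sigma_{i'}^{-1}-\sigma_i\sigma_{j'}^{-1}\bigr)\omega_{i'j}=0 .$$
In Case Sp, the first two elements of (5) kill every $w_s$ by (9), and the third does so by weight. So $w(a)$ is spherical.

Let $(\ ,\ )$ be the symmetric bilinear form for which the $|k,l\rangle$ are orthonormal. By (1) and (2), $E_{ij}$ and $F_{ij}$ are adjoint to each other. The adjoint of $m_{ij}(a)$ is therefore
$$a_{[j]}\sigma_jE_{ij}-a_{[i]}\sigma_iF_{i'j'}=-a_{[i]}a_{[j]}\sigma_j\sigma_{i'}^{-1}\,m_{i'j'}(a^{-1}).$$
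So the covector $\xi=(w(a^{-1}),\,\cdot\,)$ is spherical. All the $w_r$ have weights in $\Gamma$, and thus $\psi=b^{-1}c_{\xi,w(a)}$ lies in $\mathcal H_0$.

For $u\in U$ of weight zero,
$$\overline{u.\psi}=b^{-1}\sum_r(w_r,uw_r)\,x_r .$$
Since $(w_r,w_r)=b$, we get $\overline\psi=X$. By Lemma 2, the diagonal blocks of $Z(\psi)$ are $T_rX=X+(p-1)x_r$. For $[i]<[j]$, we use (10), $(\omega_{kl},\omega_{kl})=1+q^2$ and $b(p-1)=q^4-1$ to get
$$Z(\psi)_{ij}=b^{-1}\sum_r(E_{ij}w_r,E_{ij}w_r)\,x_r=b^{-1}\kappa^2(1+q^2)\sigma_j^{-2}x_{[j]}=(p-1)B_{ij}.\qquad∎$$

### Step 4. The radial part

**Proposition 4.** *For every $\varphi\in\mathcal H_0$ we have $\overline{C.\varphi}=bD\overline\varphi$.*

*Proof.* Work over the field $\mathbb K(x)$. Let $Y_r$ be the space of column vectors supported in the first $r$ blocks. The matrix $B$ preserves this flag and acts on $Y_r/Y_{r-1}$ by the scalar $x_r$. The $x_r$ are distinct, so $B$ is diagonalizable, and its $x_r$-eigenspace is a complement of $Y_{r-1}$ in $Y_r$. Let $\Pi_r$ be the corresponding spectral projection.

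By Lemmas 1 and 2, $Z(\varphi)$ commutes with $Z(\psi)$, and hence with $B$ by Lemma 3. So $Z(\varphi)$ preserves the $x_r$-eigenspace. It acts there as it does on $Y_r/Y_{r-1}$, namely by $T_r\overline\varphi$. Thus
$$Z(\varphi)=\sum_r(T_r\overline\varphi)\,\Pi_r .$$
For a matrix $Q$, put $\tau(Q)=\sum_{i,j}q^{2(N-i)}Q_{ij}$. By the definition of $C$,
$$\overline{C.\varphi}=\tau(Z(\varphi))=\sum_r\tau(\Pi_r)\,T_r\overline\varphi .$$
It remains to show that $\tau(\Pi_r)=bA_r$.

In both cases
$$(1-q^{-2})\sum_{[j]=r}\sigma_j^{-2}=1-t^{-1},\qquad \sum_{[i]=r}q^{2(N-i)}=b\,t^{n-r}.$$
The matrix $B$ preserves the space of vectors that are constant on blocks. So $(I-\zeta B)^{-1}(1,\dots,1)^{\mathsf T}$ is such a vector. Its value $y_r$ on block $r$ satisfies
$$(1-\zeta x_r)y_r=S_r,\qquad\text{where}\quad S_r=1+(1-t^{-1})\,\zeta\sum_{s>r}x_sy_s\quad(0\le r\le n).$$
It follows that $tS_{r-1}=(t-\zeta x_r)y_r$. Taking the quotient and the difference of these two equations gives
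$$\frac{tS_{r-1}}{S_r}=\frac{t-\zeta x_r}{1-\zeta x_r},\qquad tS_{r-1}-S_r=(t-1)y_r .$$
Both relations telescope. Since $S_n=1$, the first gives $t^nS_0=G(\zeta)$, and the second then gives
$$\sum_r\frac{\tau(\Pi_r)}{1-\zeta x_r}=\tau\bigl((I-\zeta B)^{-1}\bigr)=b\sum_rt^{n-r}y_r=b\,\frac{G(\zeta)-1}{t-1}.$$
Comparison with (7) shows that $\tau(\Pi_r)=bA_r$. ∎

### Step 5. All symmetric polynomials occur

**Lemma 5.** *Let $R\subset\mathbb K[x^{\pm1}]$ be a unital subalgebra with $X\in R$ and $DR\subset R$. Then $R$ contains every symmetric polynomial.*

*Proof.* Put $g_k=\sum_rA_rx_r^k$. For $k\geq 0$,
$$D(X^k)=\sum_rA_r\bigl(X+(p-1)x_r\bigr)^k=\sum_{j=0}^k\binom kj(p-1)^jX^{k-j}g_j .$$
Since $p\ne1$, induction gives $g_k\in R$ for all $k$. By (7), $G(\zeta)=1+(t-1)\sum_{k\ge0}g_k\zeta^k$ has its coefficients in $R$. So does
$$\log\bigl(t^{-n}G(\zeta)\bigr)=\sum_{k\ge1}\frac{1-t^{-k}}{k}\,(x_1^k+\dots+x_n^k)\,\zeta^k .$$
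As $t$ is not a root of unity, $R$ contains all power sums. These generate the symmetric polynomials. ∎

For $k\ge1$, the $g_k$ are the one-row Hall–Littlewood polynomials [M, III, §2]. Generation statements of this kind are familiar from the elliptic Hall algebra; compare [SV].

### Step 6. Proof of the theorem

**(a)** By Lemma 3 and Proposition 4, the algebra $R=\overline{\mathcal H_0}$ contains $X$ and is stable under $D$. By Lemma 5 there is $\Phi\in\mathcal H_0$ with $\overline\Phi=P_\mu$. Proposition 4, equation (6) and the injectivity of restriction give
$$C.\Phi=\chi_{\hat\mu}\Phi .$$

Using Lemma 1, write $\Phi=\sum_\nu c_\nu\varphi_\nu$ as a finite sum with all $c_\nu\ne0$. Every $\nu$ in this sum has $\chi_\nu=\chi_{\hat\mu}$. If $\nu$ is maximal among them, then $z^\nu$ occurs in $P_\mu$ by (8), so $\nu\le\hat\mu$ by (6). Hence every $\nu$ in the sum satisfies $\nu\le\hat\mu$, and (3) forces $\nu=\hat\mu$. So $\mathcal H(\hat\mu)\ne0$, and comparing coefficients of $z^{\hat\mu}$ gives $\Phi=\varphi_{\hat\mu}$. This proves (a) for $\ell=0$.

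On the one-dimensional module $V(\ell,\dots,\ell)$, both $E$ and $F$ act as the matrix $q^\ell I$. Its matrix coefficient $\det_q^\ell$ therefore lies in $\mathcal H$, and it restricts to $(z_1\cdots z_N)^\ell$. Since $V(\hat\mu)\otimes V(\ell,\dots,\ell)\cong V(\lambda)$, we obtain $\varphi_\lambda=\varphi_{\hat\mu}\det_q^\ell$. This proves (a).

**(b)** The first assertion follows from (a) and Lemma 1. Conversely, let $v\in V(\lambda)$ be spherical and nonzero, so that $v_\lambda\ne0$.

In Case Sp, the last element of (5) gives $\lambda_{2r-1}=\lambda_{2r}$ for all $r$.

In Case SO, fix $i<n$ and put $d=\lambda_i-\lambda_{i+1}$. For $k\ge0$, the weight space $V(\lambda)_{\lambda-k\alpha_i}$ is spanned by $f_i^kv_\lambda$, which is nonzero exactly when $k\le d$. The equation $m_{i,i+1}(a)v=0$ gives
$$a_{i+1}F_{i,i+1}\,v_{\lambda-k\alpha_i}=a_iE_{i,i+1}\,v_{\lambda-(k+2)\alpha_i}.$$
So if $k<d$ and $v_{\lambda-k\alpha_i}\ne0$, then $v_{\lambda-(k+2)\alpha_i}\ne0$. If $d$ were odd, starting from $k=0$ we would reach $v_{\lambda-(d+1)\alpha_i}\ne0$, which is impossible. Hence every $\lambda_i-\lambda_{i+1}$ is even.

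In both cases $\lambda$ has the form stated in (a).

**(c)** Restriction is injective by Lemma 1. By (a) and (b), its image is spanned by the polynomials $P_\mu\cdot(z_1\cdots z_N)^\ell$. The $P_\mu$ form a basis of $\mathbb K[x_1,\dots,x_n]^{S_n}$, so the image is as stated. ∎
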